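\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Complete Latin squares exist for all sufficiently large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Latin square is complete if every ordered pair of distinct symbols occurs exactly once in
horizontally adjacent cells and exactly once in vertically adjacent cells. The known
constructions use sequenceable groups and miss infinitely many orders, including all odd primes.
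We prove that complete Latin squares exist for every sufficiently large order $n$. More
generally, for fixed $k$ and $m$ and all large $n$, there are $m$ mutually orthogonal Latin
squares of order $n$ in each of which no ordered pair of symbols is repeated at any given
horizontal or vertical distance up to $k$. The number of such systems is $n^{\Theta(n^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

A Latin square is \emph{row-complete} if every ordered pair of distinct symbols occurs exactly
once in horizontally adjacent cells. It is \emph{complete} if both it and its transpose are
row-complete. More generally, it is \emph{$k$-complete} if, for each $1\le d\le k$, every ordered
pair of symbols occurs at most once at distance $d$ in the rows and at most once at distance $d$
in the columns. By counting, $1$-complete is the same as complete. These squares come from the
design of experiments in which neighbouring treatments interact. The problem of determining
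their possible orders goes back to Williams \cite{Wil} in 1949, and it is the reason why Gordon
\cite{Gor} introduced sequenceable groups.

\subsection*{Previous results}
Williams \cite{Wil} constructed row-complete squares of every even order. Gordon \cite{Gor} showed
that the Cayley table of a sequenceable group can be arranged as a complete Latin square, and
that an abelian group is sequenceable exactly when it has a unique involution. Ollis and Tripp
\cite{OT} determined the limit of this method: a group-based complete Latin square of order $n$
exists if and only if $n=1$, $n$ is even, or there is a non-abelian group of order $n$. They also
record that all known complete Latin squares are group-based. This leaves out, for example, every
odd prime and its square. M\"uyesser and Pokrovskiy \cite{MP} proved that all large non-abelian
groups are sequenceable, but this cannot give further orders.

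Two weaker objects are known to exist more widely. Javaheri \cite{Jav} introduced double
sequencings of groups, which give a $2n\times2n$ analogue of a complete Latin square on $n$ symbols
for every $n$. Higham \cite{Hig} constructed row-complete Latin squares of every composite order.
There are none of order $3$, $5$ or $7$ (see \cite{OT}), and to our knowledge even row-complete
squares were not known to exist for infinitely many prime orders.

For $k\ge2$ the row condition was studied by Etzion, Golomb and Taylor \cite{EGT}. For every $k$,
there are $k$-complete squares of order $p-1$ with $p$ prime. For $k=2$, the further known orders
listed in \cite{EMMO} are $2p$ with $p\equiv5,7,19\pmod{24}$ prime, and finitely many small orders.

\subsection*{New results}

\begin{theorem}\label{thm:main}
For all positive integers $k$ and $m$ there are $n_0$ and $\kappa>0$ such that, for every
$n\ge n_0$, there exist $m$ mutually orthogonal $k$-complete Latin squares of order $n$. Moreover,
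there are at least $n^{\kappa n^2}$ such $m$-tuples on a fixed set of $n$ symbols.
\end{theorem}

The case $k=m=1$ settles the existence problem for complete and for row-complete Latin squares,
apart from finitely many orders.

\begin{corollary}\label{cor:main}
A complete Latin square of order $n$ exists for every sufficiently large $n$. The proportion of
complete Latin squares of order $n$ that are group-based tends to $0$ as $n\to\infty$.
\end{corollary}

For the second statement, note that a group of order $n$ is generated by at most $\log_2n$
permutations of an $n$-set. So there are at most $(n!)^{3+\log_2n}$ group-based Latin squares of
order $n$.

Theorem~\ref{thm:main} also strengthens the theorem of Chowla, Erd\H os and Straus \cite{CES} that
$m$ mutually orthogonal Latin squares exist for all large orders, which we do not use. Our $n_0$ is
very large, so the small open orders remain open.

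\subsection*{The method}
We take a ring $R$ with $6R=0$ whose unit group is cyclic and whose order is slightly larger than
$n$. If $\alpha,\beta$ generate $R^\times$ and $\gamma$ is a unit, the $n\times n$ array
$(\alpha^i+\gamma\beta^j)$ repeats no horizontal or vertical pair, but it uses slightly too many
symbols. The key fact is Lemma~\ref{lem:plant}. Since $6R=0$, we can write prescribed contents into
a small window of this array without changing the multiset of pairs, by making the same additive
change in a bounded number of other windows. The bound does not depend on how close $|R|/n$ is to
$1$. We replace the unwanted symbols (Section~\ref{sec:one}), write the resulting error as a sum
of signed $4$-cycles (Section~\ref{sec:two}), and remove each $4$-cycle with a switch built from
such windows (Section~\ref{sec:three}).

The general plan of combining an algebraic template, a signed decomposition of the error and local
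switches comes from Keevash's work on designs \cite{Kee}. Repairing a structured Latin square by
small trades is an idea of Chetwynd, H\"aggkvist and Gustavsson; see \cite{Bar}. Listing the powers
of a primitive element is the standard R-sequencing of a finite field \cite{FGM}. The only outside
results we use are the Lov\'asz local lemma, the Schwartz--Zippel lemma, and the prime number
theorem for a fixed arithmetic progression.

\subsection*{Conventions}
Fix $k$ and $m$. Constants implied by $O(\cdot)$ depend \emph{only on $k$ and $m$}, and ``bounded''
means $O(1)$. We use constants
\[
0<\varepsilon\ll\eta_1\ll\eta_2\ll\eta_3\ll1,
\]
each sufficiently small in terms of $k$, $m$ and those to its right. The order $n$ is sufficiently
large in terms of $\varepsilon$. We write $[m]=\{1,\dots,m\}$ and $Q_h=\{-h,\dots,h\}^2$. Distances
in the $n\times n$ grid are measured in the maximum norm.

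\section{The template}

\subsection{The ring}

\begin{lemma}\label{lem:ring}
There is a ring $R$, a product of three finite fields each of order at least $1/\varepsilon$, such
that $6R=0$, the group $R^\times$ is cyclic, and $N=|R|$ satisfies
$(1-\varepsilon)N\le n\le|R^\times|$.
\end{lemma}

\begin{proof}
Since $\log_43$ is irrational, there is a finite set $B$ of integers $b$ with
$3^b\ge6/\varepsilon$, depending only on $\varepsilon$, such that the numbers $b\log_43$ meet every
interval of length $\log_4\frac{1-\varepsilon/2}{1-\varepsilon}$ modulo $1$. Hence there are
$b\in B$ and an even integer $a$ with
\[
\frac n{1-\varepsilon/2}\le2^a3^b\le\frac n{1-\varepsilon},
\]
and $a\to\infty$ as $n\to\infty$. Let $M$ be the least common multiple of the multiplicative orders
of $2$ modulo the odd primes dividing $\prod_{b'\in B}(3^{b'}-1)$. As $a$ is even, the Chinese
remainder theorem gives $r$ such that $r$ and $a-r$ are both coprime to $M$. For large $a$ there is
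a prime $a_1\equiv r\pmod M$ with $a/2<a_1<2a/3$. Put $a_2=a-a_1$.

The integers $a_1,a_2,M$ are pairwise coprime, and therefore so are $2^{a_1}-1$, $2^{a_2}-1$ and
$3^b-1$. Thus $R=\F_{2^{a_1}}\times\F_{2^{a_2}}\times\F_{3^b}$ has a cyclic unit group. Each factor
has order at least $6/\varepsilon$, so $|R^\times|\ge(1-\varepsilon/2)N\ge n$.
\end{proof}

Every non-zero $R$-module has at least $1/\varepsilon$ elements. This gives the following fact.
\begin{itemize}
\item[(A)] If an $R$-affine map on a coset of a finite $R$-module is not identically zero, then it
vanishes at a uniformly random argument with probability at most $\varepsilon$.
\end{itemize}

Suppose that $G\subseteq R^\times$ contains $n-O(1)$ consecutive powers of a generator of
$R^\times$. Let $x$ be a unit and $I$ a non-zero ideal. The exponents of the powers lying in $x+I$
form a residue class modulo $|(R/I)^\times|\le N/|I|$. Hence
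\begin{equation}\label{eq:thick}
|G\cap(x+I)|\ge(n-O(1))|I|/N-1\ge(1-O(\varepsilon))|I|.
\end{equation}

\subsection{Points and forms}
Let $\Gamma=R^2$, and call its elements \emph{points}. We shall choose generators $\alpha,\beta$ of
$R^\times$ and units $\gamma_1,\dots,\gamma_m$. For $p=(r,c)\in\Gamma$, $u\in\Z^2$ and
$\lambda\in[m]$, put
\begin{gather*}
p^u=(\alpha^{u_1}r,\beta^{u_2}c),\qquad \row(p)=r,\qquad\col(p)=c,\\
T_\lambda(p)=r+\gamma_\lambda c,\qquad T_{\lambda,u}(p)=T_\lambda(p^u).
\end{gather*}
The \emph{forms} are the linear maps $\row$, $\col$ and $T_{\lambda,u}$ with $\lambda\in[m]$ and
$u\in Q_{6k}$. A \emph{line} is a set $\{p:\ell(p)=a\}$, where $\ell$ is a form and $a\in R$.

We identify the \emph{cell} $(i,j)$ of the $n\times n$ grid with the point $(\alpha^i,\beta^j)$.
Distinct cells give distinct points. If moving from a cell $x$ by the vector $u$ stays in the grid,
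it leads to the cell $x^u$. The first $6k$ and the last $6k$ rows are \emph{border rows}, and
likewise for columns. A \emph{corner} is a cell lying in both a border row and a border column.

\begin{lemma}\label{lem:forms}
We can choose $\alpha,\beta,\gamma_1,\dots,\gamma_m$ so that the following hold.
\begin{itemize}
\item[(P1)] For any two different forms $\ell,\ell'$ in the list above, $(\ell,\ell'):\Gamma\to R^2$
is a bijection.
\item[(P2)] For $0\ne u\in Q_{6k}$, the map $T_{\lambda,u}-T_\lambda$ is non-constant on every line
$\{T_{\mu,v}=a\}$.
\item[(P3)] $T_\lambda(x)$ is a unit for every corner $x$ and every $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (P1) is clear if one of the forms is $\row$ or $\col$. For the rest of (P1), and for (P2),
it suffices that the determinants
\begin{align*}
&\gamma_\mu\alpha^{u_1}\beta^{v_2}-\gamma_\lambda\alpha^{v_1}\beta^{u_2}
&&((\lambda,u)\ne(\mu,v)),\\
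&(\alpha^{u_1}-1)\gamma_\mu\beta^{v_2}-\gamma_\lambda(\beta^{u_2}-1)\alpha^{v_1}
&&(u\ne0)
\end{align*}
are units. Over any field, these are non-zero Laurent polynomials of bounded degree in
$\alpha,\beta,\gamma_1,\dots,\gamma_m$. For the second one, put $\alpha=1$ if $u_2\ne0$; the case
$u_2=0$ is clear.

In each field factor of $R$, choose the components of $\alpha,\beta,\gamma_1,\dots,\gamma_m$
independently and uniformly from the primitive elements. If there are $s$ primitive elements, the
Schwartz--Zippel lemma shows that some determinant vanishes with probability $O(1/s)$. Given
$\alpha$ and $\beta$, property (P3) excludes $O(1)$ values of each $\gamma_\lambda$. Since
$s\to\infty$ as $\varepsilon\to0$, a valid choice exists in each factor. The resulting
$\alpha,\beta$ generate $R^\times$, because the three multiplicative groups have pairwise coprime
orders.
\end{proof}

Fix such a choice. By (P1), on a line $\{\ell=a\}$ every other form takes each value exactly once.
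Also, $\alpha^d-1$ and $\beta^d-1$ are units for $1\le|d|\le6k$.

Choose a set $S$ of $n$ units that contains the $O(1)$ values in (P3) and $n-O(1)$ consecutive
powers of $\alpha$. This will be our set of symbols. The \emph{allowed values} of the forms are:
$\alpha^i$ with $6k<i\le n-6k$ for $\row$; $\beta^j$ with $6k<j\le n-6k$ for $\col$; and the
elements of $S$ for each $T_{\lambda,u}$. A line $\{\ell=a\}$ is \emph{allowed} if $a$ is an allowed
value of $\ell$. A point is \emph{good} if every form takes an allowed value there. In particular,
a good point is a cell outside the border.

\begin{lemma}\label{lem:good}
Let $F$ be $\Gamma$, an allowed line, or a coset $p+U$ with $p$ good and $U$ a submodule of
$\Gamma$. Then all but $O(\varepsilon)|F|$ points of $F$ are good.
\end{lemma}

\begin{proof}
On $F$, each form is either constant with an allowed value, or uniformly distributed on a coset
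$x+I$ with $x$ a unit and $I$ a non-zero ideal. Apply \eqref{eq:thick} and sum over the forms.
\end{proof}

\subsection{Arrays and resources}
A \emph{site} is a pair $(x,\lambda)$, where $x$ is a cell and $\lambda\in[m]$ is a \emph{layer}.
Distances between sites are distances between their cells. An \emph{array} $A$ assigns an element
of $R$ to each site. The \emph{template} is the array $(x,\lambda)\mapsto T_\lambda(x)$. A
\emph{hole} is a site with $T_\lambda(x)\notin S$. There is no hole at a corner, and none within
distance $6k$ of a good point.

Let $V=\{(\pm d,0),(0,\pm d):1\le d\le k\}$. The \emph{ports} of layer $\lambda$ are the forms
\[
\row,\qquad\col,\qquad T_{\lambda,v}\quad(v\in V),\qquad T_\mu\quad(\mu\ne\lambda).
\]
Their \emph{readings} at the site $(x,\lambda)$ of an array $A$ are, respectively,
\[
\row(x),\qquad\col(x),\qquad A(x^v,\lambda),\qquad A(x,\mu).
\]
The third is undefined if moving from $x$ by $v$ leaves the grid.

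A \emph{type} is a pair $\theta=(\ell,\lambda)$ with $\ell$ a port of layer $\lambda$. A
\emph{resource} is a formal symbol $[a,b]_\theta$ with $a,b\in R$. There is an \emph{occurrence} of
type $\theta$ at each site $(x,\lambda)$ where $\ell$ has a reading $a$. It \emph{uses} the resource
$[a,A(x,\lambda)]_\theta$, and it \emph{involves} the site $(x,\lambda)$ and the site being read, if
any.

The types $(T_{\lambda,v},\lambda)$ and $(T_{\lambda,-v},\lambda)$ describe the same pairs of sites
in opposite orders. So do $(T_\mu,\lambda)$ and $(T_\lambda,\mu)$. For each such couple we identify
the corresponding occurrences, we identify the resource $[a,b]$ of one type with the resource
$[b,a]$ of the other, and we declare one of the two types \emph{standard}. Row and column types are
also standard.

For $\theta=(\ell,\lambda)$, let $\langle a,b\rangle_\theta$ be the unique point at which $\ell=a$
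and $T_\lambda=b$. For standard $\theta$ we call this point the \emph{location} of $[a,b]_\theta$.
For any $\theta$, the location of $[a,b]_\theta$ is then $(\langle a,b\rangle_\theta)^w$ for some
$w\in Q_k$ depending only on $\theta$. In the template, an occurrence of standard type at a cell $x$
uses the resource of that type located at $x$. So the template uses no resource twice.

Let $\nu(A)$ be the sum of the resources used by all occurrences in $A$, taken in the free abelian
group on the resources. We now specify the value of $\nu(A)$ that we want.

Fix a maximal ideal $I_0$, and partition $S$ into its non-empty intersections with cosets of $I_0$.
By \eqref{eq:thick}, each part has at least $k$ elements. Order each part cyclically. For
$1\le d\le k$, let $E_d$ be the set of pairs $(a,b)$ in a common part such that $b$ is
$0,1,\dots,$ or $d-1$ steps after $a$. Then $E_d$ contains all pairs $(a,a)$ with $a\in S$, and each
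element of $S$ occurs $d$ times in each coordinate of $E_d$. For a standard type
$\theta=(\ell,\lambda)$, call $[a,b]_\theta$ \emph{required} if $b\in S$ and
\begin{itemize}
\item $a\in\{\alpha,\dots,\alpha^n\}$, when $\ell=\row$;
\item $a\in\{\beta,\dots,\beta^n\}$, when $\ell=\col$;
\item $a\in S$, when $\ell=T_\mu$ with $\mu\ne\lambda$;
\item $a\in S$ and $(a,b)\notin E_d$, when $\ell=T_{\lambda,v}$ and $v\in V$ has length $d$.
\end{itemize}
Let $\nu^*$ be the sum of the required resources. \emph{If $\nu(A)=\nu^*$, then the layers of $A$ are
$m$ mutually orthogonal $k$-complete Latin squares on $S$.} Indeed, the first two kinds of type give
the Latin property, the third gives orthogonality, and the fourth gives $k$-completeness.

In any layer of the template, two entries at displacement $v\in V$ differ by a unit, whereas the
two entries of a pair in $E_d$ differ by an element of $I_0$. This gives the following fact.
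\begin{itemize}
\item[(B)] An occurrence in the template that involves no hole uses a required resource. In
particular, every resource with a good location is required.
\end{itemize}

Call an array \emph{balanced} if, in every layer, each element of $S$ appears $n$ times and each
border row and border column is a permutation of $S$.
\begin{itemize}
\item[(C)] If $A$ is balanced, then for each type $\theta$ the matrix of coefficients of the
resources $[a,b]_\theta$ in $\nu(A)-\nu^*$ has all row sums and column sums equal to zero.
\end{itemize}
To see this for a displacement of length $d$, note that every symbol occurs $n-d$ times in each
coordinate, both in $\nu(A)$ and in $\nu^*$. For the other types, every relevant symbol, row or
column occurs $n$ times in both.

\section{Writing a patch into the template}

Points $p,p'$ are \emph{close} if $p'=p^u$ for some $u\in Q_{3k}$, and \emph{far} otherwise. Far cells
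are at distance more than $3k$. Two sets are close if some point of one is close to some point of
the other, and far otherwise. A set is \emph{separated} if its distinct points are pairwise far. A
point is \emph{clean} for an array $A$ if it is good and $A$ agrees with the template at all sites
within distance $2k$ of it.

A \emph{patch} is a pair $P=(p,\varphi)$, with \emph{base point} $p\in\Gamma$ and
$\varphi:Q_k\times[m]\to R$. The patches form a free $R$-module $\cP$, with coordinates $\row(p)$,
$\col(p)$ and the values of $\varphi$. An array $A$ \emph{displays} $P$ if $p$ is good and
$A(p^u,\mu)=\varphi(u,\mu)$ for all $u\in Q_k$ and $\mu\in[m]$. The \emph{template patch} $\tau(p)$
has base point $p$ and $\varphi(u,\mu)=T_{\mu,u}(p)$.

\begin{lemma}\label{lem:plant}
There is a family $\Psi$ of $O(1)$ $R$-linear maps $\cP\to\Gamma$, including the base point map,
with the following properties. Write $\Psi(P)=\{\psi(P):\psi\in\Psi\}$.
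\begin{itemize}
\item[(i)] $\psi(\tau(p))=p$ for all $\psi\in\Psi$ and $p\in\Gamma$.
\item[(ii)] Suppose that $\Psi(P)$ is separated and that its points are clean for $A$. Then there is
an array $A'$ that displays $P$, satisfies $\nu(A')=\nu(A)$, and differs from $A$ only within
distance $k$ of $\Psi(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $P=(p,\varphi)$, put $f(u,\mu)=\varphi(u,\mu)-T_{\mu,u}(p)$ for $u\in Q_k$, and $f(u,\mu)=0$ for
$u\notin Q_k$. For a standard type $\theta=(\ell,\lambda)$ and $u\in Q_{2k}$, define
\[
\Phi_{\theta,u}(x)=\bigl(\ell(x^u),T_\lambda(x^u)\bigr),\qquad
e_{\theta,u}=\begin{cases}
(f(u+v,\mu),\,f(u,\lambda))&\text{if }\ell=T_{\mu,v},\\
(0,\,f(u,\lambda))&\text{if }\ell\in\{\row,\col\}.
\end{cases}
\]
By (P1), $\Phi_{\theta,u}:\Gamma\to R^2$ is a linear bijection. Put
$w_{\theta,u}=\Phi_{\theta,u}^{-1}(e_{\theta,u})$. This is a linear function of $P$ that vanishes on
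template patches. Let $\Psi$ consist of the maps
\[
P\longmapsto p+\sum_{\theta,u}j_{\theta,u}w_{\theta,u},\qquad j_{\theta,u}\in\{0,1,\dots,5\}.
\]
Then $|\Psi|=O(1)$ and (i) holds. Since $6R=0$, the set $\Psi(P)$ is a coset of the additive group
generated by the $w_{\theta,u}$.

For (ii), add $f(u,\mu)$ to the entry at the site $(x^u,\mu)$, for all $x\in\Psi(P)$, $u\in Q_k$ and
$\mu\in[m]$. The resulting array $A'$ displays $P$. Consider an occurrence that involves a site
within distance $k$ of some $x\in\Psi(P)$. All its sites lie within distance $2k$ of $x$. So they
carry template entries in $A$, and they are not affected by the changes around other points of
$\Psi(P)$. If the occurrence has standard type $\theta$ and is at the cell $x^u$, its resource
changes from $[\Phi_{\theta,u}(x)]_\theta$ to $[\Phi_{\theta,u}(x)+e_{\theta,u}]_\theta$. Therefore
\[
\nu(A')-\nu(A)=\sum_{\theta,u}\ \sum_{x\in\Psi(P)}
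\Bigl([\Phi_{\theta,u}(x+w_{\theta,u})]_\theta-[\Phi_{\theta,u}(x)]_\theta\Bigr).
\]
Each inner sum is zero, because translation by $w_{\theta,u}$ permutes $\Psi(P)$.
\end{proof}

\section{A placement lemma}

Let $\cU$ be the following family of submodules of $\Gamma$: the module $\Gamma$ itself, the kernels
of the forms, and all non-zero modules $\psi(\cP')$, where $\psi\in\Psi$ and $\cP'\subseteq\cP$ is
defined by setting some of the coordinates equal to zero. Then $|\cU|=O(1)$. A \emph{flat} is a
coset of a member of $\cU$. Lines are flats, and every flat has at least $1/\varepsilon$ points.

A set $D\subseteq\Gamma$ is \emph{$\eta$-sparse} if, in every flat $F$, at most $\eta|F|$ points are
close to $D$. In particular, $|D\cap F|\le\eta|F|$ for every flat $F$.

\begin{lemma}\label{lem:place}
For all $K\ge1$ and $\eta>0$ there is $\delta=\delta(K,\eta,k,m)>0$ such that the following holds
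when $\varepsilon\le\delta$. Consider finitely many independent random variables, random sets
$X_i\subseteq\Gamma$ of size at most $K$, and events $B_j$. Suppose that each $X_i$ and each $B_j$
is determined by a specified non-empty set of at most $K$ of the variables, and that each variable
is specified for at most $K$ of the sets and events. Suppose also that
\[
\Pr(B_j)\le\delta\quad\text{for all }j,\qquad\qquad
\sum_i\Pr(p\in X_i)\le\delta\quad\text{for all }p\in\Gamma.
\]
Then there is an outcome in which no $B_j$ occurs, any two sets $X_i,X_{i'}$ with no common
variable are far, and $\bigcup_iX_i$ is $\eta$-sparse.
\end{lemma}

We call $\sum_i\Pr(p\in X_i)$ the \emph{load} at $p$.

\begin{proof}
Put $\omega=|Q_{3k}|$ and $M=\lceil K^3\omega/\eta\rceil$, and require $\delta\le1/M$. Partition
every flat into \emph{blocks} of size between $M$ and $2M$. Say that two points \emph{conflict} if
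some block is close to both of them. Close points conflict, and each point conflicts with at most
$\Delta=2M\omega^2|\cU|$ points.

When $X_i$ and $X_{i'}$ have no common variable, let $C_{ii'}$ be the event that a point of $X_i$
conflicts with a point of $X_{i'}$. Conditioning on $X_i$ and using independence gives
$\sum_{i'}\Pr(C_{ii'})\le K\Delta\delta$. So the events $B_j$ and $C_{ii'}$ that depend on a given
variable have total probability at most $(K+K^2\Delta)\delta$. Each event depends on at most $2K$
variables. Thus, for small $\delta$, the events sharing a variable with any given event have total
probability at most $1/4$. By the Lov\'asz local lemma \cite[Chapter~5]{AS}, some outcome avoids
all these events.

In this outcome, any two sets $X_i$ that are close to a given block share a variable. So at most
$K^2$ of the sets are close to that block, and at most $K^3\omega\le\eta M$ points of the block are
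close to $\bigcup_iX_i$. Summing over the blocks of a flat completes the proof.
\end{proof}

In each of our three applications, $K=O(1)$.

\section{Filling the holes}\label{sec:one}

\begin{proposition}\label{prop:one}
There are a balanced array $A$ and a separated $\eta_1$-sparse set $D_1$ such that:
\begin{itemize}
\item[(a)] every coefficient of $\nu(A)-\nu^*$ is $-1$, $0$ or $1$;
\item[(b)] the resources with coefficient $1$ have distinct locations, which lie in $D_1$ and are
clean for $A$;
\item[(c)] every good point far from $D_1$ is clean for $A$.
\end{itemize}
\end{proposition}

\begin{proof}
We first fill the holes in a balanced way. We then move the inserted symbols to random positions.

\smallskip
\emph{A balanced filling.} Fix a layer $\lambda$ of the template. No entry is repeated in any row or
column. A symbol $s\in S$ is missing from row $i$ exactly when
$(s-\alpha^i)/\gamma_\lambda\notin\{\beta,\dots,\beta^n\}$. This happens for at most
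$N-n\le\varepsilon N$ rows. It happens whenever $\alpha^i\in s+I_0$, and hence for at least $24k$
rows by \eqref{eq:thick}.

In each of the $24k$ border rows and columns, fill the holes with the elements of $S$ missing from
that row or column. This is consistent, since corners contain no holes. Each symbol now appears at
most $n$ times in the layer. Fill the other holes so that each symbol appears exactly $n$ times.
Doing this in every layer gives a balanced array. Let $s_h$ be the symbol placed in the hole $h$.
Each symbol is placed in $O(\varepsilon N)$ holes. There are $O(\varepsilon N^2)$ holes in all, and
$O(\varepsilon N)$ in each row and column.

\smallskip
\emph{Random moves.} For a hole $h=(x,\lambda)$, define
\[
Y_h=\begin{cases}
\{p:\row(p)=\row(x)\}&\text{if $x$ is in a border row},\\
\{p:\col(p)=\col(x)\}&\text{if $x$ is in a border column},\\
\Gamma&\text{otherwise}.
\end{cases}
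\]
Choose points $y_h,z_h\in Y_h$ uniformly, with all choices independent. We intend to permute three
entries of layer $\lambda$ cyclically, by putting
\begin{equation}\label{eq:move}
T_\lambda(y_h)\text{ at }x,\qquad T_\lambda(z_h)\text{ at }y_h,\qquad s_h\text{ at }z_h.
\end{equation}
Call $y\in Y_h$ \emph{suitable} if every form that is non-constant on $Y_h$ takes an allowed value at
$y$. A uniform point of $Y_h$ is suitable with probability $1-O(\varepsilon)$. A suitable point is a
cell with no hole within distance $6k$, and it lies in exactly the same border rows and columns as
$x$. In particular, the same ports have readings there as at $x$.

Call a port $\ell$ of layer $\lambda$ \emph{active} for $h$ if it has a reading at $h$ and is
non-constant on $Y_h$. For each active port we list three \emph{new resources} of type
$\theta=(\ell,\lambda)$:
\begin{equation}\label{eq:new}
[a_{h,\ell},T_\lambda(y_h)]_\theta,\qquad
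[\ell(y_h),T_\lambda(z_h)]_\theta,\qquad
[\ell(z_h),s_h]_\theta.
\end{equation}
Here $a_{h,\ell}=\ell(x)$, unless $\ell$ reads another hole $h'=(x',\mu)$. In that case
$a_{h,\ell}=T_\mu(y_{h'})$, and we list this resource only once for the two holes. The \emph{marked
points} are all the $y_h$, all the $z_h$, and the locations of all the new resources. Each marked
point is an affine function of one or two of the variables $y_h,z_h$, and is non-constant in each
of them. Each variable affects $O(1)$ marked points.

\smallskip
\emph{Loads.} The points $y_h,z_h$ contribute load $O(\varepsilon)$, by the bounds on the numbers of
holes. In a new resource, either the two coordinates are independent and uniform in $R$, or one is
uniform and the other is fixed at an allowed value. So its location is uniform on $\Gamma$ or on an
allowed line, and it is good with probability $1-O(\varepsilon)$.

There are $O(\varepsilon N^2)$ new resources. Only $O(\varepsilon N)$ of them have a fixed coordinate
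with a given value. For the value $s_h$ this was noted above. For the value $\ell(x)$ it follows from
Lemma~\ref{lem:good}, since the cell $x$ of a hole is not good. Hence the marked points have total
load $O(\varepsilon)$ at every point.

\smallskip
\emph{Any two marked points are close with probability $O(\varepsilon)$.} Replace the location of each
resource $[a,b]_\theta$ in \eqref{eq:new} by $\langle a,b\rangle_\theta$, which shifts it by a fixed
element of $Q_k$. By (A), it suffices to show that no two different members $X,X'$ of the resulting
list satisfy an identity $X^u\equiv X'$ with $u\in Q_{5k}$.

Suppose that they do. Then $X$ and $X'$ depend on the same variables. At most one marked point
depends on a given pair $\{y_h,y_{h'}\}$, since two sites lie in at most one common occurrence. So
$X$ and $X'$ belong to the same hole $h$, and there are three cases.

(1) One of them is $y_h$ or $z_h$. The other is then confined to a line defined by an active port or
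by $T_\lambda$. These forms are non-constant on every shift $\{y^v:y\in Y_h\}$ of $Y_h$, so this is
impossible.

(2) Both come from the first expression in \eqref{eq:new}, or both come from the second. In the
latter case, fix $y_h$. Then there are distinct ports $\ell,\ell'$ and fixed $a,a'$ such that
\[
X=\langle a,t\rangle_{(\ell,\lambda)},\qquad X'=\langle a',t\rangle_{(\ell',\lambda)},
\]
where $t$ ranges over $R$. So $X$ ranges over the line $\{\ell=a\}$, and every point $p$ of this
line satisfies
\[
\ell'(p^u)=a',\qquad T_{\lambda,u}(p)=T_\lambda(p).
\]
If $\ell'$ is $\row$ or $\col$, then $\ell'(p^u)$ is a fixed unit times $\ell'(p)$, and the first
equation contradicts (P1). If $\ell'=T_{\mu,v}$, the first equation and (P1) force
$\ell=T_{\mu,u+v}$. Hence $u\ne0$, and the second equation contradicts (P2).

(3) Both come from the third expression in \eqref{eq:new}, with distinct ports $\ell,\ell'$. Then $X$
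ranges over the line $\{T_\lambda=s_h\}$, and $T_{\lambda,u}$ is constant on this line. So $u=0$ by
(P1). Now $\ell$ and $\ell'$ both take the same value at $X=X'$ as at $z_h$, and so $X\equiv z_h$.
This is impossible, since $T_\lambda(z_h)$ is not constant.

\smallskip
\emph{Conclusion.} Apply Lemma~\ref{lem:place} with $\eta=\eta_1$, taking the marked points as
singleton sets. The events to avoid are that some $y_h$ or $z_h$ is unsuitable, that the location of
a new resource is not good, and that two marked points sharing a variable are close. We use one
event for each point or pair of points. We obtain an outcome in which the marked points are pairwise
far and form an $\eta_1$-sparse set $D_1$.

Perform all the moves \eqref{eq:move}, and call the result $A$. The moves use disjoint sets of sites.
Each takes place either outside the border or among the non-corner cells of a single border row or
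column. So $A$ is balanced. Its occurrences fall into three classes:
\begin{itemize}
\item row occurrences in border rows, and column occurrences in border columns;
\item other occurrences that involve no site of any move;
\item the remaining occurrences, which use exactly the new resources \eqref{eq:new}.
\end{itemize}
By balance and (B), the first two classes together use only required resources, each at most once.
The new resources have distinct good locations, so they are distinct and required. This proves (a),
and shows that every resource with coefficient $1$ is new. Finally, a good point that is far from
all the $y_h$ and $z_h$ is clean. This gives (b) and (c).
\end{proof}

From now on, $A$ and $D_1$ are as in Proposition~\ref{prop:one}.

\section{Decomposing the error}\label{sec:two}

A \emph{quad} is an expression
\begin{equation}\label{eq:quad}
q=[a,b]_\theta+[a',b']_\theta-[a,b']_\theta-[a',b]_\theta,
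\end{equation}
where $\theta=(\ell,\lambda)$ is a standard type. Its \emph{anchors} are the locations
$p_0=\langle a,b\rangle_\theta$ and $p_0'=\langle a',b'\rangle_\theta$ of its two positive terms. The
quad is \emph{generic} if
\begin{equation}\label{eq:generic}
T_{\lambda,u}(p_0)\ne b'\quad\text{and}\quad T_{\lambda,u}(p_0')\ne b
\qquad\text{for all }u\in Q_{3k}.
\end{equation}

\begin{proposition}\label{prop:two}
There are a separated $\eta_2$-sparse set $D_2\supseteq D_1$ and an expression of $\nu(A)-\nu^*$ as a
sum of generic quads, such that all the anchors are distinct, lie in $D_2$ and are clean for $A$.
\end{proposition}

\begin{proof}
For each standard type $\theta$, take a left copy and a right copy of $R$. Give the arc from a left
vertex $a$ to a right vertex $b$ the value $[a,b]_\theta$, and give the reverse arc the value
$-[a,b]_\theta$. By Proposition~\ref{prop:one}(a), the part of $\nu(A)-\nu^*$ of type $\theta$ is the
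total value of an orientation of a simple bipartite graph. By (C), each vertex has equal in-degree
and out-degree. So we can decompose the arcs into directed cycles, each of even length at least $4$.

The locations of the positive arcs at a given vertex are distinct good points of $D_1$ on one line.
Hence each vertex lies on at most $\eta_1N$ cycles, and each vertex of a cycle is an allowed value of
the corresponding form. Over all types, the total length of the cycles is at most
$2|D_1|\le2\eta_1N^2$.

For each cycle $v_1\to v_2\to\dots\to v_{2L}\to v_1$, introduce new vertices $w_1,\dots,w_{2L}$, with
$w_i$ on the opposite side from $v_i$. Label all new vertices by independent uniform elements of $R$.
Consider the directed $4$-cycles
\begin{align*}
&v_i\to v_{i+1}\to w_{i+1}\to w_i\to v_i&&(i\bmod2L),\\
&w_i\to w_{i+1}\to w_{2L-i}\to w_{2L+1-i}\to w_i&&(1\le i\le L-1).
\end{align*}
The value of each is a quad. Call an edge \emph{auxiliary} if it contains a new vertex. Each original
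arc appears in exactly one of these $4$-cycles. Each auxiliary edge appears in exactly two, with
opposite directions. So, whatever the labels, all these quads sum to $\nu(A)-\nu^*$. Their anchors are
the locations of the original positive arcs and of the auxiliary edges, each taken once.

An auxiliary edge $w_iw_j$ has its location uniform on $\Gamma$, and there are $O(\eta_1N^2)$ such
edges. An auxiliary edge $v_iw_i$ has its location uniform on an allowed line, and there are at most
$\eta_1N$ such edges at each original vertex. So the auxiliary locations have load $O(\eta_1)$ at
every point. We avoid three kinds of event.

(1) An auxiliary location is not good, or is close to $D_1$. This has probability at most
$O(\varepsilon)+\eta_1$.

(2) Two auxiliary edges sharing a new vertex have close locations. At least one of the two edges
contains a new vertex that is not on the other. Given all other labels, its location is an injective
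function of the label of this vertex. So the probability is $O(1/N)$.

(3) A quad is not generic. By symmetry it suffices to bound the probability that
$T_{\lambda,u}(p_0)=b'$ for a given $u\in Q_{3k}$. The vertices $b,b'$ are opposite in the $4$-cycle, so
at least one of them is new. If $b'$ is new, the probability is $1/N$. Suppose instead that $b'$ is
original and $b$ is new. Given $a$, the point $p_0$ is uniform on the line $\{\ell=a\}$. By (P1), the
probability is again $1/N$, unless $\ell=T_{\lambda,u}$. In that last case the event says $a=b'$. If
$a$ is new, this has probability $1/N$. If $a$ is original, then $[a,b']_\theta$ has coefficient $-1$
in $\nu(A)-\nu^*$ and is therefore required. Since each $E_d$ contains the diagonal, $a\ne b'$. Thus
the quad fails to be generic with probability $O(1/N)$.

Apply Lemma~\ref{lem:place} with $\eta=\eta_2/2$, taking the auxiliary locations as singleton sets.
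Let $D_2$ be the union of $D_1$ and the resulting auxiliary locations. These locations are good,
pairwise far and far from $D_1$, so they are clean by Proposition~\ref{prop:one}(c). The set $D_2$ is
separated and $(\eta_1+\eta_2/2)$-sparse, which completes the proof.
\end{proof}

\section{Removing the error}\label{sec:three}

\subsection{A switch for one quad}
Let $q$ be one of the quads of Proposition~\ref{prop:two}, written as in \eqref{eq:quad}. Layer
$\lambda$ has $g=4k+m+1$ ports. Index them as $\ell_i$ for $i\in\Z_g$, with $\ell_0=\ell$.

For a patch $P=(p,\varphi)$, call $\varphi(0,\lambda)$ its \emph{centre}. Define $\ell_i[P]$ to be
$\row(p)$, $\col(p)$ or $\varphi(v,\mu)$, according as $\ell_i$ is $\row$, $\col$ or $T_{\mu,v}$. This is
the reading of $\ell_i$ at the site $(p,\lambda)$ in any array that displays $P$. The centre and the
$\ell_i[P]$ are $g+1$ different coordinates of $\cP$.

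A \emph{switch} for $q$ is a family of $2g$ patches $P_i,P_j'$ $(i,j\in\Z_g)$ such that
\begin{equation}\label{eq:switch}
\begin{gathered}
\text{each $P_i$ has centre $b$},\qquad\text{each $P_j'$ has centre $b'$},\\
\ell_0[P_0]=a,\qquad\ell_0[P_0']=a',\\
\ell_{i+j}[P_i]=\ell_{i+j}[P_j']\quad\text{for all }(i,j)\ne(0,0).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flip}
Suppose that an array displays all patches of a switch for $q$, and that their base points are
pairwise far. Change the centre of every $P_i$ to $b'$ and the centre of every $P_j'$ to $b$. This
changes $\nu$ by $-q$.
\end{lemma}

\begin{proof}
The central site of a patch is involved in exactly one occurrence for each port, and no occurrence
involves two central sites. Put $\theta_t=(\ell_t,\lambda)$. For each $t\in\Z_g$, pair $P_i$ with $P_j'$
when $i+j=t$. The total change in $\nu$ is
\[
\sum_{t\in\Z_g}\ \sum_{i+j=t}
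\Bigl(\bigl[\ell_t[P_i],b'\bigr]_{\theta_t}-\bigl[\ell_t[P_i],b\bigr]_{\theta_t}
+\bigl[\ell_t[P_j'],b\bigr]_{\theta_t}-\bigl[\ell_t[P_j'],b'\bigr]_{\theta_t}\Bigr).
\]
By \eqref{eq:switch}, every term with $(i,j)\ne(0,0)$ vanishes, and the remaining term is $-q$.
\end{proof}

We call this operation \emph{flipping} the switch.

\begin{lemma}\label{lem:random}
Choose a switch for $q$ uniformly at random.
\begin{itemize}
\item[(i)] For $\psi\in\Psi$, each point $\psi(P_i)$ is either identically $p_0$ or uniform on a flat
through $p_0$. The same holds for $\psi(P_j')$ and $p_0'$.
\item[(ii)] With probability $1-O(\varepsilon)$, the $2g$ sets $\Psi(P_i),\Psi(P_j')$ are separated and
pairwise far.
\end{itemize}
\end{lemma}

\begin{proof}
Each coordinate of each patch appears in at most one of the equations \eqref{eq:switch}. So the
switches form a coset of a submodule of $\cP^{2g}$. Moreover, any subfamily of the patches is
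uniformly distributed subject to those equations that involve only that subfamily.

In particular, $P_i$ is uniform on $\tau(p_0)+\cP'$, where $\cP'$ consists of the patches with centre
zero and, if $i=0$, with $\ell_0[\,\cdot\,]=0$. By Lemma~\ref{lem:plant}(i), $\psi(P_i)$ is uniform on
$p_0+\psi(\cP')$. The same argument applies to $P_j'$. This proves (i).

For (ii), we must avoid $O(1)$ equations $\psi(P)^u=\psi'(P')$, where $\psi,\psi'\in\Psi$ and
$u\in Q_{3k}$, and where $P,P'$ are members of the switch, with $u\ne0$ if they are the same member. By
(A), it suffices to show that none of these equations holds identically.

If $P$ and $P'$ are the same member, give it the value $\tau(p_0)$ or $\tau(p_0')$, as appropriate. The
equation then says that the shift by $u\ne0$ fixes a cell, which is false.

If they are different members, it suffices by Lemma~\ref{lem:plant}(i) to find a switch in which they
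are template patches at two far points. Up to exchanging the two sides of the switch, there are three
cases.
\begin{itemize}
\item For $P_0$ and $P_0'$, take $\tau(p_0)$ and $\tau(p_0')$. The two anchors are far.
\item For $P_i$ and $P_j$ with $j\notin\{0,i\}$, take $\tau(p_0)$ and $\tau(p)$, where $p$ is any point of
the line $\{T_\lambda=b\}$ that is far from $p_0$.
\item For $P_i$ and $P_j'$ with $j\ne0$, take $\tau(p_0)$ and $\tau(p)$, where $p$ is determined by
$T_\lambda(p)=b'$ and $\ell_{i+j}(p)=\ell_{i+j}(p_0)$. This point is far from $p_0$ by
\eqref{eq:generic}.
\end{itemize}
In each case the two values satisfy all equations of \eqref{eq:switch} that involve only those two
members, so they extend to a switch.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: existence}
Choose a uniformly random switch independently for each quad $q$ of Proposition~\ref{prop:two}, and
regard each switch as a single random variable. Let $X_q$ consist of those points $\psi(P_i)$ and
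$\psi(P_j')$ that are non-constant as functions of the switch. By Lemma~\ref{lem:random}(i), each of
these $O(1)$ points is uniform on a flat through an anchor of $q$. The anchors are distinct points of
the $\eta_2$-sparse set $D_2$. Hence the load at any point $p$ is at most
\[
O(1)\sum_{U\in\cU}\frac{|D_2\cap(p+U)|}{|U|}=O(\eta_2).
\]

Let $B_q$ be the event that the conclusion of Lemma~\ref{lem:random}(ii) fails, or that some point of
$X_q$ is not good or is close to $D_2$. The anchors are good, so Lemmas~\ref{lem:good}
and~\ref{lem:random} and the sparsity of $D_2$ give $\Pr(B_q)=O(\varepsilon+\eta_2)$. By
Lemma~\ref{lem:place}, we can choose the switches so that no $B_q$ occurs, the sets $X_q$ are pairwise
far, and $\bigcup_qX_q$ is $\eta_3$-sparse.

If $P$ is a patch of the switch for $q$, then every point of $\Psi(P)$ lies in $X_q$ or is an anchor of
$q$. It follows that the sets $\Psi(P)$, taken over all patches of all switches, are separated, are
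pairwise far, and consist of points that are clean for $A$.

Apply Lemma~\ref{lem:plant}(ii) to these patches one at a time. A change within distance $k$ of one set
$\Psi(P)$ affects no site within distance $2k$ of another. So the patches already written remain
displayed, and the sets not yet used remain clean. We obtain an array that displays all the patches
and has the same value of $\nu$ as $A$. Now flip every switch. By Lemma~\ref{lem:flip}, the resulting
array $A^*$ satisfies
\[
\nu(A^*)=\nu(A)-\sum_qq=\nu^*.
\]
Its layers are therefore $m$ mutually orthogonal $k$-complete Latin squares of order $n$.

\subsection{Proof of Theorem~\ref{thm:main}: counting}
The set $D_3=D_2\cup\bigcup_qX_q$ is $2\eta_3$-sparse, and every good point far from $D_3$ is clean for
$A^*$. Put $J=\lfloor\eta_3N^2\rfloor$. Choose patches $P^{(1)},\dots,P^{(J)}$ in turn so that each set
$\Psi(P^{(j)})$ is separated, consists of good points, and is far from $D_3$ and from all the earlier
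sets.

At each step, at least half of all patches are available. Indeed, let $P\in\cP$ be uniformly random.
Each $\psi\in\Psi$ is surjective by Lemma~\ref{lem:plant}(i), so $\psi(P)$ is uniform on $\Gamma$, and
only $O(\eta_3N^2)$ points must be avoided. Also, no equation $\psi(P)^u=\psi'(P)$ with
$0\ne u\in Q_{3k}$ holds when $P$ is the template patch at a cell. So $\Psi(P)$ is separated with
probability $1-O(\varepsilon)$, by (A).

For each such sequence, repeated use of Lemma~\ref{lem:plant}(ii) turns $A^*$ into an array with
$\nu=\nu^*$ that displays all $J$ patches. The sequence is determined by this array together with the
$J$ base points. Since $|\cP|\ge N^3$, the number of arrays with $\nu=\nu^*$ is at least
\[
\left(\frac{|\cP|}{2N^2}\right)^J\ge(N/2)^J\ge n^{\eta_3n^2/2}.
\]
This proves Theorem~\ref{thm:main} with $\kappa=\eta_3/2$. \qed

\end{document}
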